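\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Iso}{\underline{Iso}}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sK}{\mathcal K}
\newcommand{\sV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
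\newcommand{\arr}{\longrightarrow}

\begin{document}
\title[Essentially finite vector bundles and finite covers]{Essentially Finite Vector Bundles and Finite Covers of Noetherian Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a normal variety or stack satisfying a properness condition over a field, the vector bundles trivialized by proper surjective morphisms are known to be the essentially finite ones. We determine these bundles on every connected normal Noetherian algebraic stack, with no properness condition and no base field. A bundle $V$ of rank $r$ is trivialized by a proper surjective morphism if and only if it is trivialized by a finite flat cover, if and only if $V\otimes E\simeq E^{\oplus r}$ for a non-zero finite bundle $E$. Such a bundle is essentially finite, and the converse holds when the global functions form a field. We also find the exact local condition which can replace normality.
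\end{abstract}
\maketitle

\section*{Introduction}
Consider a pointed variety $X$, proper over a field $k$. In \cite{Nori} M. Nori showed that the vector bundles on $X$ associated with torsors under finite group schemes can be recognized from the tensor structure of $\Vect(X)$. They are the \emph{essentially finite} bundles, which are obtained from the \emph{finite} ones by taking kernels (see \ref{finite}).

I. Biswas and J. P. dos Santos proved in \cite{BDS} and \cite{BDS2} that, for $X$ smooth and projective over an algebraically closed field, these are also the bundles which become free on some proper surjective cover. M. Antei and V. Mehta \cite{AM} allowed $X$ to be normal. F. Tonini and L. Zhang \cite[Theorem I]{TZ1} then proved the result for connected normal algebraic stacks of finite type over any field which are strongly pseudo-proper, meaning that every coherent sheaf has a finite dimensional space of sections. In this paper we remove the properness condition and the base field, and we weaken normality as far as is possible.

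We need some terminology. A \emph{flat cover} is a finite locally free morphism of constant positive degree. Given a morphism of algebraic stacks $f\colon\sY\arr\sX$, we say that $f_*\sO_\sY$ is \emph{integral} if $\Hl^0(\sY\times_\sX\Spec A,\sO)$ is integral over $A$ for every smooth map $\Spec A\arr\sX$. This holds if $f_*\sO_\sY$ is coherent, in particular if $\sX$ is Noetherian and $f$ is proper. We write $\sX_\Q=\sX\times_\Z\Spec\Q$.

\begin{mainthm}\label{main}
Let $\sX$ be a connected Noetherian algebraic stack. Assume that $\sX$ is normal or, more generally, that
\begin{equation}\label{star}\tag{$*$}
\sX\text{ is geometrically unibranch and }\sX_\Q\text{ is normal.}
\end{equation}
For a vector bundle $V$ of rank $r$ on $\sX$ the following conditions are equivalent:
\begin{enumerate}
\item $V$ is trivialized by a surjective morphism $f\colon\sY\arr\sX$ of algebraic stacks with $f_*\sO_\sY$ integral;
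\item $V$ is trivialized by a flat cover;
\item $V\otimes E\simeq E^{\oplus r}$ for some finite vector bundle $E\neq0$.
\end{enumerate}
They imply:
\begin{enumerate}
\item[(4)] $V$ is essentially finite.
\end{enumerate}
If $\sX$ is reduced and $\Hl^0(\sO_\sX)$ is a field, then all four conditions are equivalent, and they hold if and only if $V$ is pulled back from a finite gerbe over that field.
\end{mainthm}

In characteristic $p$ condition \eqref{star} only asks that $\sX$ be geometrically unibranch. The last assertion contains \cite[Theorem I]{TZ1} and shows that the finiteness assumption made there is needed only for the sheaf $\sO_\sX$. With no assumption on global functions, (4) is too weak to imply (1): on an affine scheme every vector bundle is essentially finite, while a line bundle satisfying (3) is torsion. So (3) is the condition which takes the place of essential finiteness in general.

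Here is the idea of the proof. A trivialization of $V$ on a finite cover gives an unordered tuple of frames of $V$ at the generic point. Under \eqref{star} a multiple of this tuple extends over all of $\sX$, and we obtain a map
\[
\sX\arr[S^d(\GL_r)/\GL_r],
\]
where $S^d$ is the symmetric power. The target is independent of $\sX$, has finite stabilizers and has a flat cover by an affine scheme. Finite bundles are classified by stacks with the same properties. These stacks play the role which finite gerbes play in the proper case, and they reduce the comparison of (1), (2) and (3) to statements on $K_0$ of rings. Symmetric groups are used in a different way in \cite{TZ1}, and the passage from finite covers of normal schemes to symmetric powers is familiar from \cite[\S6]{SV}.

Several other extensions of \cite{BDS} are known. The closest is due to I. Biswas and P. O'Sullivan \cite{BO2}. They treat principal bundles on normal schemes over an algebraically closed field $k$ of characteristic $0$, and replace properness by the condition that the global functions form a henselian local ring with residue field $k$. Finite bundles are studied under a similar condition in \cite{BO}. Projective schemes over a discrete valuation ring are considered in \cite{HDS}. In positive characteristic, \cite{TZ2} deals with proper flat covers of pseudo-proper stacks and with $F$-divided sheaves on geometrically unibranch stacks.

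Our second result shows that \eqref{star} is the weakest local condition under which Theorem \ref{main} holds.

\begin{mainthm}\label{sharp}
For a Noetherian algebraic stack $\sX$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\sX$ satisfies \eqref{star};
\item[(b)] conditions \textup{(1), (2), (3)} of Theorem \ref{main} are equivalent on every connected scheme which is smooth and of finite type over $\sX$;
\item[(c)] on every such scheme, a line bundle trivialized by a finite surjective morphism is torsion.
\end{enumerate}
Suppose that $\sX$ is reduced, of finite type over a field $k$, and does not satisfy \eqref{star}. Then there is a line bundle satisfying \textup{(1)} but not \textup{(4)} on a reduced $k$-scheme $T'$ of finite type such that $\Hl^0(\sO_{T'})$ is a field and $T'$ is the union of a normal open subscheme and of an open subscheme smooth over $\sX$.
\end{mainthm}

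That normality cannot simply be dropped was already observed in \cite{BDS2}. Theorem \ref{sharp} says that every singularity excluded by \eqref{star} gives rise to a counterexample. An individual stack violating \eqref{star} may still satisfy the conclusion of Theorem \ref{main} for global reasons.

\section{Preliminaries}
Vector bundles have constant rank. A \emph{chart} of an algebraic stack $\sX$ is a smooth map $\Spec A\arr\sX$. For a Noetherian ring $A$ we set $\bar A=A_{\rm red}$, we write $Q(A)$ for the total ring of fractions of $\bar A$, and $\tilde A$ for the integral closure of $\bar A$ in $Q(A)$. The ring $A$ is geometrically unibranch if and only if $\Spec\tilde A\arr\Spec A$ is a universal homeomorphism. This property is local for the smooth topology, so it makes sense for stacks (see \cite{TZ2}). We will use that the elements of rank zero in $K_0$ of a commutative ring are nilpotent \cite[II.4.6]{W2}.

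\begin{defn}\label{finite}\cite[Definition 7.7]{BV}
A vector bundle $E$ on $\sX$ is \emph{finite} if $f(E)\simeq g(E)$ for two distinct polynomials $f,g\in\N[x]$, evaluated using $\oplus$ and $\otimes$. The \emph{essentially finite} bundles are the kernels in $\Vect(\sX)$ of maps between finite bundles.
\end{defn}

\begin{defn}
Let $G$ be a finite product of general linear groups over $\Z$, acting on an affine scheme $U$ of finite type over $\Z$. We call $[U/G]$ a \emph{stable quotient} if, for every algebraically closed field $\Omega$, all points of $U(\Omega)$ have finite stabilizer in $G(\Omega)$.
\end{defn}

\begin{rmk}\label{orbits}
In this situation all orbits in $U_\Omega$ have the same dimension, so they are closed. By geometric reductivity over $\Z$ (\cite[Theorem 3]{Ses}, see also \cite{Alp}), two points of $U(\Omega)$ in distinct orbits are separated by an element of $\Hl^0(\sO_U)^G$.
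\end{rmk}

The first example is given by the Krull--Schmidt argument of \cite{Nori}.

\begin{lem}\label{universal finite}
Let $f\neq g\in\N[x]$ and $e\in\N$ satisfy $f(e)=g(e)$. The stack of vector bundles $E$ of rank $e$ with an isomorphism $f(E)\simeq g(E)$ is a stable quotient.
\end{lem}
\begin{proof}
This stack is $[\Iso(f(\Z^e),g(\Z^e))/\GL_e]$. Let $H\subseteq\GL_e(\Omega)$ be a stabilizer and let $E=\Omega^e$, so that $f(E)\simeq g(E)$ as representations of $H$. By the Krull--Schmidt theorem we may cancel terms and assume that no power of $x$ occurs in both $f$ and $g$. Let $x^n$ be the highest power which occurs. Then $E^{\otimes n}$ is a direct summand of a sum of lower tensor powers of $E$. So every monomial of degree $n$ in the matrix entries is, as a function on $H$, a linear combination of monomials of lower degree. Hence the matrix entries generate a finite dimensional algebra of functions on $H$. As they separate points, $H$ is finite.
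\end{proof}

The next proof adapts the slicing method of A. Kresch and A. Vistoli \cite{KV} to the base $\Z$.

\begin{prop}\label{cover}
Every stable quotient $[U/G]$ has a flat cover by an affine scheme.
\end{prop}
\begin{proof}
Let $\delta\geq1$ bound the dimensions of the fibres of $U\arr\Spec\Z$. Let $M$ be the direct sum of the standard representations of the factors of $G$ and of the trivial representation $\Z$, and let $m$ be its rank. Let $H$ be the affine space of linear maps $\Z^{m+\delta}\arr M$, and $\PP^n$ the projective space of lines in $H$. The maps which are not surjective form a closed subset $D\subseteq\PP^n$, of codimension $\delta+1$ in each fibre over $\Z$. The action of $G$ on $\PP^n\setminus D$ is scheme-theoretically free. Indeed, if $gh=\lambda h$ with $h$ surjective, then $g$ acts on $M$ as the scalar $\lambda$, and the trivial summand forces $\lambda=1$.

Let $(u,h)$ be a geometric point of $U\times H$ with $h\neq0$. By \ref{orbits}, applied to $U\times H$, an invariant separates $(u,h)$ from $(u,0)$. One of its homogeneous components of positive degree in $h$ is then non-zero at $(u,h)$. By quasi-compactness, and after taking powers, we find finitely many invariants of the same degree $c>0$ with no common zero on $U\times\PP^n$. They define a $G$-invariant map
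\[
\rho\colon U\times\PP^n\arr\PP^N,\qquad\rho^*\sO(1)=\sO(c),
\]
which is finite on $u\times\PP^n$ for each geometric point $u$ of $U$.

Let $T$ be the affine space over $\Z$ of $n$-tuples $s=(s_1,\dots,s_n)$ of forms of degree $\delta$ on $\PP^N$. Write $Z(s)$ for the zero scheme of $\rho^*s$. Call $s$ \emph{bad} if $Z(s)$ meets $U\times D$ or has a positive dimensional fibre over $U$. By Chevalley's theorem the bad points form a constructible subset of $T$. We claim that it is not dense in any geometric fibre $T_\Omega$.

The vanishing of $s$ at a given point has codimension $n$, and $\dim(U\times D)_\Omega<n$. So $Z(s)$ misses $U\times D$ for general $s$. Next fix $u\in U(\Omega)$ and suppose that the fibre of $Z(s)$ over $u$ has positive dimension. Then, for some $i$, the zero locus of $s_1,\dots,s_{i-1}$ in $u\times\PP^n$ has pure dimension $n-i+1\geq1$ and $s_i$ vanishes on one of its finitely many components. The image of that component under $\rho$ is infinite, and any $\delta+1$ distinct points impose independent conditions on forms of degree $\delta$. So such tuples $s$ have codimension at least $\delta+1>\dim U_\Omega$. Letting $u$ vary proves the claim.

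The closure of a constructible set consists of the specializations of its points. Therefore the complement of the closure of the bad set is an open subscheme of $T$ which surjects onto $\Spec\Z$. By the theorem of Skolem and Rumely \cite[Th\'eor\`eme 1.7]{MB}, such an open subscheme has a point $s$ with values in the ring of integers $R$ of a number field.

The scheme $Z(s)\subseteq U_R\times\PP^n$ is proper and quasi-finite over $U_R$, and it is cut out by $n$ equations. So it is finite and flat over $U_R$, of degree $(c\delta)^n$. It is also $G$-stable. Hence $W=[Z(s)/G]\arr[U/G]$ is a flat cover. Since $G$ acts freely on $Z(s)$, the stack $W$ is an algebraic space. An algebraic space which is the quotient stack of an affine scheme by a reductive group is affine \cite[Theorems 9.1.4 and 4.3.1]{Alp}.
\end{proof}

\begin{lem}\label{pushforward}
Let $\pi\colon W\arr\sZ$ be a flat cover of an algebraic stack by an affine scheme. Then $\pi_*M$ is finite for every vector bundle $M$ on $W$. The pullback of a vector bundle $\sV$ on $\sZ$ along any map $\sX\arr\sZ$ is essentially finite.
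\end{lem}
\begin{proof}
Let $F=\pi_*M$ have rank $n$. Then $([\pi^*F]-n)^N=0$ in $K_0(W)$ for some $N\geq1$. Write $(x-n)^N=f-g$ with $f,g\in\N[x]$. After adding the same constant to $f$ and $g$ we have $f(\pi^*F)\simeq g(\pi^*F)$. Tensoring with $M$ and applying the projection formula gives $F\otimes f(F)\simeq F\otimes g(F)$, so $F$ is finite.

Set $\mathcal A=\pi_*\sO_W$. By faithfully flat descent the sequence
\[
0\arr\sV\arr\sV\otimes\mathcal A\arr\sV\otimes\mathcal A\otimes\mathcal A
\]
is exact after any pullback. Its last two terms are pushforwards of vector bundles on $W$, so they and their pullbacks are finite.
\end{proof}

\begin{lem}\label{gerbe}
Let $\sX$ be a reduced Noetherian algebraic stack such that $k=\Hl^0(\sO_\sX)$ is a field. Every map from $\sX$ to a stable quotient $[U/G]$ factors through a finite gerbe over $k$.
\end{lem}
\begin{proof}
The induced map $\sX\arr\Spec\Hl^0(\sO_U)^G$ factors through a $k$-point. Let $\Phi$ be the fibre of $[U/G]$ over this point. By \ref{orbits} all objects of $\Phi(\bar k)$ are isomorphic. By \ref{cover} the stack $\Phi$ has a flat cover by a $k$-scheme of finite type. This scheme has finitely many $\bar k$-points, so it is finite over $k$. Thus $\Phi$ is a finite stack over $k$. By \cite[Theorem 4.4]{TZ} our assumptions imply that $\sX$ is inflexible, that is, every $k$-map from $\sX$ to a finite stack factors through a finite gerbe.
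\end{proof}

We now prove two auxiliary facts on $K_0$ of rings. We deduce them from known theorems and claim no novelty for them. They are not needed for the implication (1)$\Rightarrow$(4) of Theorem \ref{main}.

\begin{prop}\label{torsion}
Let $A$ be a finitely generated ring and $M$ a projective $A$-module of rank $r$. If $[M]-r$ is torsion in $K_0(A)$, then $M$ is trivialized by a flat cover of $\Spec A$.
\end{prop}
\begin{proof}
Let $A_0=A$, let $A_{j+1}$ be the tensor product over $A_j$ of a set of representatives for all flat covers of $A_j$, and set $A_\infty=\varinjlim A_j$ and $S=\Spec A_\infty$. Flat covers are finitely presented and stable under composition and base change. By the usual limit arguments, $A_\infty$ is a filtered colimit of flat covers of $A$, and every flat cover of $S$ has a section. In particular $S$ has finite dimension and $A_\infty$ is absolutely integrally closed: every non-constant monic polynomial has a root. It suffices to show that $M\otimes A_\infty$ is free.

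By Suslin's theorem \cite{Sus}, a unimodular row of the form $(b_0,b_1,b_2^2,\dots,b_n^n)$ can be completed to an invertible matrix. Every unimodular row over $A_\infty$ has this form, so stably free $A_\infty$-modules are free. It remains to prove that $K_0(S)$ has no $\ell$-torsion for any prime $\ell$. This torsion is a quotient of $K_1(S;\Z/\ell)$, and we show that the latter group vanishes.

If $Z$ is the spectrum of an absolutely integrally closed ring, then $\Hl^i_{\textup{\'et}}(Z,\F_\ell)=0$ for $i>0$ \cite[\'Etale Cohomology, Section ``Absolutely integrally closed vanishing'']{SP}. The local rings of $Z$ are strictly henselian, so the same holds for Zariski cohomology, which we use from now on. This applies to all closed subschemes of $S$. Hence $\Hl^i(S,j_!\F_\ell)=0$ for $i\geq2$ and every open immersion $j$. A subsheaf of $j_!\F_\ell$ is again of this form, so the same vanishing holds for every quotient of $j_!\F_\ell$. Taking extensions and filtered colimits we get
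\begin{equation}\label{vanishing}
\Hl^i(S,\mathcal F)=0\quad\text{for $i\geq2$ and every sheaf $\mathcal F$ of $\F_\ell$-vector spaces.}
\end{equation}

Let $\sK_j$ and $\sK_j(\Z/\ell)$ be the sheaves associated with $K_j(-)$ and $K_j(-;\Z/\ell)$. Zariski descent \cite[Theorem 8.1]{TT} and the finiteness of $\dim S$ \cite[Theorem 1.7 and \S2.1]{CM} give a convergent spectral sequence
\[
\Hl^i(S,\sK_j(\Z/\ell))\Longrightarrow K_{j-i}(S;\Z/\ell).
\]
We must show that the terms with $j=i+1$ vanish. There are exact sequences
\[
0\arr\sK_j/\ell\arr\sK_j(\Z/\ell)\arr\sK_{j-1}[\ell]\arr0,
\]
so the terms with $i\geq2$ vanish by \eqref{vanishing}. We have $\sK_0=\Z$, and $\sK_1=\sO_S^\times$ is divisible. The sheaf $\sK_2$ is divisible too, because $K_2$ of a local ring is generated by symbols \cite[III.5.10]{W2}. Thus $\sK_1(\Z/\ell)=0$ and $\sK_2(\Z/\ell)=\mu_\ell$. Finally $\Hl^1(S,\mu_\ell)=0$, since a $\mu_\ell$-torsor is a flat cover of $S$.
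\end{proof}

\begin{prop}\label{invariants}
Let $\Sigma$ be a finite group acting on a smooth $\Z$-algebra $B$, and let $A=B^\Sigma$. The kernel of $K_0(A)\arr K_0(B)$ is torsion.
\end{prop}
\begin{proof}
We compare $K_0$ with homotopy $K$-theory $KH_0$. The ring $R=A\otimes\Q$ is normal and of finite type over $\Q$, so \cite[Theorem 0.4 and (0.5)]{CHWW} gives
\[
NK_0(R)\simeq\bigoplus_{p\geq1}\Hl^p_{\rm cdh}(R,\Omega^p)\otimes_\Q t\Q[t].
\]
After extension of scalars to $\mathbb C$, the cdh cohomology of $\Omega^p$ is the hypercohomology of the Du Bois complex $\underline\Omega^p$ (see \cite[\S\S6--7]{HJ}). On a variety with quotient singularities this complex is a coherent sheaf placed in degree $0$ \cite[\S5]{DB}. As $\Spec R$ is affine, $NK_0(R)=0$. Since $NK_0(A)\otimes\Q\simeq NK_0(A\otimes\Q)$ by \cite{W1}, the group $NK_0(A)$ is torsion.

The same argument applies to the rings $A[t_1,\dots,t_a,u_1^{\pm1},\dots,u_b^{\pm1}]$. For $p\geq1$ and $q\leq0$ the group $N^pK_q(A)$ is a direct summand of $NK_0$ of such a ring, so it is torsion. The spectral sequence $N^pK_q(A)\Rightarrow KH_{p+q}(A)$ of \cite[IV.12.3]{W2} now gives $K_0(A)_\Q\simeq KH_0(A)_\Q$.

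Rational homotopy $K$-theory is represented by the Beilinson motive $KGL_\Q$, so it satisfies $h$-descent on schemes of finite type over $\Z$ (\cite{Cis} and \cite[Theorem 14.3.4]{CD}). Thus $KH_0(Y)_\Q$ is the group of maps, in the derived category of $h$-sheaves, from the free sheaf $\Q_h(Y)$ to a fixed complex. Let $Y=\Spec B$ and $X=\Spec A$. The maps $Y\arr X$ and $\Sigma\times Y\arr Y\times_XY$ are finite and surjective. Hence $\Q_h(X)$ is the sheaf of $\Sigma$-coinvariants of $\Q_h(Y)$, and the projection $\Q_h(Y)\arr\Q_h(X)$ splits. Therefore $KH_0(A)_\Q\arr KH_0(B)_\Q$ is injective, and the result follows.
\end{proof}

We end this section with the construction of the map to a symmetric power. For a vector bundle $V$ of rank $r$ on $\sX$ let $P_V=\Iso(\sO_\sX^r,V)$ be its frame bundle. Let $S^d(P_V)\arr\sX$ be the relative spectrum of the $S_d$-invariant functions on the $d$-th fibre power of $P_V$ over $\sX$.

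\begin{defn}
A \emph{norm} of degree $d\geq1$ on $V$ is a section of $S^d(P_V)\arr\sX$.
\end{defn}

\begin{rmk}\label{norms}
The ring $\Z[x_{ij},y]/(y\det-1)$ of $\GL_r$ has a $\Z$-basis of monomials. So the formation of $S^d(P_V)$ commutes with any base change, and the bundles of rank $r$ with a norm of degree $d$ are classified by
\[
\sZ_d=[S^d(\GL_r)/\GL_r],
\]
where $\GL_r$ acts by left translation. This is a stable quotient. Indeed a geometric point of $S^d(\GL_r)$ is an unordered tuple $g_1,\dots,g_d$, and an element fixing it is one of the $g_ig_1^{-1}$.

Let $\Spec A$ be a chart on which $V$ is free, and write $\Spec C$ for the pullback of $P_V$. Since $C$ is a free $A$-module, its symmetric tensors agree with its divided powers. By \cite{Rob}, a norm of degree $d$ over $A$ is then the same as a \emph{multiplicative law} of degree $d$. This is a family of maps $N\colon C\otimes_AR\arr R$, natural in the $A$-algebra $R$, such that $N(xy)=N(x)N(y)$, and $N(a)=a^d$ for $a\in R$. A law is specified by the polynomials $N(\sum c_jx_j)\in A[x_1,x_2,\dots]$, for finite subsets $\{c_j\}$ of a basis of $C$, and its axioms are identities between these polynomials.

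If $V$ is trivialized by a flat cover, with pullback $\Spec B$ to the chart, we get a homomorphism $C\arr B$ and the law $N(c)=\det(c\mid B\otimes_AR)$. These laws are compatible with change of chart, so $V$ has a norm.
\end{rmk}

The following elementary lemma is in the spirit of the multiplicative perfection of J. Witaszek \cite{Wit}.

\begin{lem}\label{power}
Let $R\subseteq R'$ be a ring extension inducing a universal homeomorphism, with $R\otimes\Q=R'\otimes\Q$. For each $h\in R'$ there is $n\geq1$ with $h^n\in R$.
\end{lem}
\begin{proof}
We may assume $R'=R[h]$. Then $R'$ is finite over $R$, and $R'/R$ is killed by an integer $m\geq1$. Let $p$ be a prime dividing $m$. Since $R/pR\arr R'/pR'$ induces a universal homeomorphism, $h^{p^e}\in R+pR'$ for some $e$ \cite[Tag 0CNF]{SP}. By the binomial formula, $h^{p^{e+j}}$ lies in the subring $R+p^{j+1}R'$ for all $j\geq0$. So, for a suitable $n$, the class of $h^n$ in $R'/R$ is divisible by every prime power dividing $m$. It is then divisible by $m$, hence zero.
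\end{proof}

\begin{prop}\label{existence}
Let $\sX$ be a connected Noetherian algebraic stack satisfying \eqref{star}. A vector bundle $V$ trivialized by a finite surjective map $\sY\arr\sX$ has a norm.
\end{prop}
\begin{proof}
The connected components of a chart of $\sX$ are irreducible, and smooth maps preserve generic points. Hence the generic degree of $\sY$ over these components defines a locally constant function on $\sX$. Let $d\geq1$ be its value.

Choose a surjective chart $\Spec A\arr\sX$ on which $V$ is free, and let $\Spec B$ and $\Spec C$ be the pullbacks of $\sY$ and $P_V$. The trivialization gives a homomorphism $C\arr B$, and $B\otimes_AQ(A)$ is free of rank $d$ over $Q(A)$. As in \ref{norms}, the determinant defines a multiplicative law $N_0$ of degree $d$ over $Q(A)$.

We first extend a power of $N_0$ to $\bar A$. Let $b_1,\dots,b_q$ generate $B$ as an $A$-module, and set
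\[
h=\det\Big(\sum t_ib_i\Bigm|B\otimes_AQ(A)[t_1,\dots,t_q]\Big).
\]
Over an algebraic closure of each factor of $Q(A)$, the polynomial $h$ is a product of linear forms with coefficients integral over $A$. So $h\in\tilde A[t_1,\dots,t_q]$. By \eqref{star} and \ref{power} we have $h^n\in\bar A[t_1,\dots,t_q]$ for some $n\geq1$. For $c_j\in C$ the polynomial $N_0(\sum c_jx_j)^n$ is obtained from $h^n$ by an $A$-linear substitution, so it has coefficients in $\bar A$. Since $\bar A\subseteq Q(A)$, it follows that $N_0^n$ comes from a unique multiplicative law $N_1$ over $\bar A$.

Next we lift a power of $N_1$ to $A$. Let $J$ be the nilradical of $A$. It is finitely generated and $J\otimes\Q=0$, so $mJ=0$ and $J^s=0$ for some $m,s\geq1$. Put $n'=m\cdot s!$. Then $m$ divides $\binom{n'}{i}$ for $0<i<s$. Hence, in any $A$-algebra $R$, the power $x^{n'}$ depends only on $x$ modulo $JR$. For $c\in C\otimes_AR$ define
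\[
N(c)=x^{n'},\qquad\text{where $x\in R$ is any lift of }N_1(c\bmod J)\in R/JR.
\]
This is a multiplicative law of degree $dnn'$ over $A$.

The law $N$ depends only on the chart and on the integers $n,n'$. If $A\arr A'$ is smooth, then $JA'$ is the nilradical of $A'$ and $Q(A)$ maps to $Q(A')$. So the same integers work for the chart $\Spec A'$, and the law they produce is the base change of $N$. Applying this to affine schemes \'etale over $\Spec A\times_\sX\Spec A$, we see that the two pullbacks of $N$ agree. Thus $N$ descends to a norm on $V$.
\end{proof}

\section{Theorems \ref{main} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $r\geq1$. We first prove (2)$\Leftrightarrow$(3)$\Rightarrow$(4). This part of the argument holds on any non-empty algebraic stack. Consider the following condition.
\begin{enumerate}
\item[(5)] $V$ is the pullback of a bundle $\sV$ on a stable quotient $\sZ$, and there is a flat cover $\pi\colon W\arr\sZ$, with $W$ an affine scheme, such that $[\pi^*\sV]-r$ is torsion in $K_0(W)$.
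\end{enumerate}
Condition (5) implies (2), (3) and (4). Indeed, by \ref{torsion} we can replace $W$ by a flat cover and assume that $\pi^*\sV$ is free. Then $W\times_\sZ\sX\arr\sX$ trivializes $V$, which is (2). The bundle $E=\pi_*\sO_W$ is finite by \ref{pushforward}, and $\sV\otimes E\simeq\pi_*\pi^*\sV\simeq E^{\oplus r}$. Pulling back to $\sX$ gives (3). Finally (4) follows from \ref{pushforward}.

Now suppose that $V$ has a norm of degree $d$. We show that (5) holds, with $\sV$ the universal bundle on $\sZ_d$ and $\pi\colon W\arr\sZ_d$ given by \ref{cover}. Since $W$ is affine, $\pi^*\sV$ is the image of an idempotent matrix of rank $r$ and of some size $n$. These matrices form the smooth affine $\Z$-scheme $I=\GL_n/(\GL_r\times\GL_{n-r})$. So $\pi^*\sV$ is the pullback of the tautological bundle $M$ along a map $W\arr I$. The universal norm lifts this map to $W\arr S^d(P_M)$. The scheme $S^d(P_M)$ is the quotient by $S_d$ of the smooth affine $\Z$-scheme $P_M\times_I\dots\times_IP_M$, on which $M$ is free. By \ref{invariants} the class $[M]-r$ is torsion on $S^d(P_M)$, hence on $W$. This proves (5). In particular (2) implies (5), by \ref{norms}.

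Suppose that (3) holds, with $E$ of rank $e\geq1$ and $f(E)\simeq g(E)$ for $f\neq g$. Then $V$ is pulled back from the stack $\sZ$ which classifies bundles $\sV$ and $\mathcal E$ of ranks $r$ and $e$, together with isomorphisms
\[
\alpha\colon f(\mathcal E)\simeq g(\mathcal E),\qquad\beta\colon\sV\otimes\mathcal E\simeq\mathcal E^{\oplus r}.
\]
It is the quotient of an affine scheme of finite type by $\GL_r\times\GL_e$. If $(a,b)$ fixes a geometric point $(\alpha,\beta)$, then $b$ lies in a finite set by \ref{universal finite}, and $a$ is determined by $b$ through $a\otimes b=\beta^{-1}b^{\oplus r}\beta$. So $\sZ$ is a stable quotient. Let $\pi\colon W\arr\sZ$ be as in \ref{cover}. In $K_0(W)$ we have
\[
([\pi^*\sV]-r)\,[\pi^*\mathcal E]=0.
\]
As $[\pi^*\mathcal E]-e$ is nilpotent, $[\pi^*\mathcal E]$ is invertible in $K_0(W)_\Q$, and (5) follows. This completes the proof of (2)$\Leftrightarrow$(3)$\Rightarrow$(4).

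Clearly (2) implies (1). Conversely assume (1), and let $\sigma\colon\sY\arr P_V$ be the trivialization. Let $\sY'\subseteq P_V$ be the closure of the image of $\sigma$, with its reduced structure. Then $\sY'\arr\sX$ is surjective and trivializes $V$. We check that it is finite. Let $\Spec A$ be a chart, let $\Spec C$ and $\sY_A$ be the pullbacks of $P_V$ and $\sY$, and let $\mathfrak a$ be the kernel of $C\arr\Hl^0(\sO_{\sY_A})$. The $A$-algebra $C/\mathfrak a$ is integral and of finite type, hence finite. Smooth maps are open and preserve reducedness, so the pullback of $\sY'$ is the reduced closure of the image of $\sY_A$. It is therefore a closed subscheme of $\Spec C/\mathfrak a$, as required. By \ref{existence} the bundle $V$ has a norm, so (5) and (2) hold.

For the last assertion assume that $\sX$ is reduced and that $k=\Hl^0(\sO_\sX)$ is a field. Condition \eqref{star} is not used in this paragraph. Let $V$ be the kernel of a map $\phi\colon E_1\arr E_2$, where $f_i(E_i)\simeq g_i(E_i)$ and $f_i\neq g_i$. By \ref{universal finite}, the stack classifying two bundles of the given ranks, two such isomorphisms and a map between the bundles is a stable quotient. By \ref{gerbe} there is a map $\lambda\colon\sX\arr\Gamma$ to a finite gerbe over $k$ such that $\phi=\lambda^*\phi'$ for a map $\phi'$ of vector bundles on $\Gamma$. The kernel of $\phi'$ is a vector bundle and $\lambda$ is flat, so $V\simeq\lambda^*\ker\phi'$. Thus (4) implies that $V$ is pulled back from a finite gerbe $\Gamma$. In turn this implies (2): there is a map $\Spec k'\arr\Gamma$ with $k'/k$ a finite field extension, and it is a flat cover trivializing all vector bundles on $\Gamma$.
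\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Condition \eqref{star} passes to schemes smooth over $\sX$, so (a) implies (b) by Theorem \ref{main}. If $L$ is a line bundle and $L\otimes E\simeq E$ with $E$ of rank $e\geq1$, then taking determinants gives $L^{\otimes e}\simeq\sO$. So (b) implies (c). Now assume (c), and let $\Spec A$ be a chart of $\sX$.

We first show that $A\otimes\Q$ is reduced. Let $\epsilon\in A$ satisfy $\epsilon^2=0$. On $D(x)\cup D(y)\subseteq\Spec A[x,y]$ consider the line bundle with transition function $1+\epsilon/(xy)$. It is trivial on the reduced subscheme, so it is torsion by (c). Thus for some $n\geq1$ we have
\[
1+\frac{n\epsilon}{xy}=u_1u_2,\qquad u_1\in A[x^{\pm1},y]^\times,\quad u_2\in A[x,y^{\pm1}]^\times.
\]
Taking logarithmic derivatives with respect to $x$ gives $n\epsilon x^{-2}y^{-1}\in A[x^{\pm1},y]+A[x,y^{\pm1}]$. Hence $n\epsilon=0$, and $A\otimes\Q$ is reduced.

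Now let $a\in\tilde A$. Choose $s\in A$ which is not a zero divisor in $\bar A$ and such that $a\in\bar A_s$, and lift $a$ to $a'\in A_s$. Choose a monic $F\in A[x]$ of degree $m$ with $F(a)=0$, and set $\chi=t^mF(1/t)\in1+tA[t]$. Then $1-ta$ divides $\chi$ in $\bar A[a][t]$. So $1-ta'$ is a unit on $D(s\chi)$, and it is the transition function of a line bundle $L$ on
\[
T=D(s)\cup D(\chi)\subseteq\Spec A[t].
\]
After the finite surjective base change $A\arr\bar A[a]$ this function extends to a unit on $D(\chi)$, so $L$ becomes trivial. By (c) some power $L^{\otimes n}$ is trivial. Restricting to $T_{\rm red}$ we get
\[
(1-ta)^n=u_1u_2,\qquad u_1\in\bar A_s[t]^\times=\bar A_s^\times,\quad u_2\in\bar A[t,\chi^{-1}]^\times.
\]
We read this equality in $\bar A_s[[t]]$. Setting $t=0$ gives $u_1=u_2(0)^{-1}\in\bar A$. As $u_2\in\bar A[[t]]$, we conclude that
\[
(1-ta)^n\in\bar A[t].
\]
In particular $na\in\bar A$. Since $a$ was arbitrary, $A\otimes\Q=\tilde A\otimes\Q$ is normal. Moreover, if two homomorphisms $\phi,\psi$ from $\tilde A$ to a field agree on $\bar A$, then $(1-t\phi(a))^n=(1-t\psi(a))^n$, and so $\phi(a)=\psi(a)$. Thus the integral surjection $\Spec\tilde A\arr\Spec A$ is radicial, hence a universal homeomorphism. This proves (a).

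Finally suppose that $\sX$ is reduced, of finite type over $k$, and does not satisfy \eqref{star}. By the previous paragraph, one of the line bundles $L$ on one of the schemes $T$ constructed there is not torsion. It is trivialized by the normalization $\nu\colon\tilde T\arr T$, which factors through the base change to $A[a]$. Let $Z\subseteq T$ be the non-normal locus and set $\tilde Z=\nu^{-1}(Z)$. Embed $\tilde T$ as a dense open subscheme of a normal projective $k$-scheme $Y$, and let $Y^\circ$ be the complement in $Y$ of the closure of $\tilde Z$. Glue $T$ and $Y^\circ$ along $T\setminus Z=\tilde T\setminus\tilde Z$ to obtain a reduced scheme $T''$.

The normalization of $T''$ is $\tilde T\cup Y^\circ$. Its complement in $Y$ is the closure of $\tilde Z$ minus $\tilde Z$, which has codimension at least $2$. So $\Hl^0(\sO_{T''})$ is a finite reduced $k$-algebra. Using a trivialization of $\nu^*L$, we glue $L$ with the trivial bundle on $Y^\circ$. The resulting line bundle on $T''$ is trivialized by the normalization and is not torsion. Let $T'$ be a connected component on which it is not torsion. Then $\Hl^0(\sO_{T'})$ is a field, and on $T'$ the bundle satisfies (1) but not (3). The implications (4)$\Rightarrow$(2)$\Rightarrow$(3) were proved for such a scheme without using \eqref{star}, so the bundle is not essentially finite.
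\end{proof}

\end{document}
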